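\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\g}{g}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}

\title[Integer matrices with bounded non-vanishing subdeterminants]{Sharp bounds on the size of integer matrices with bounded non-vanishing subdeterminants}
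\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The size of a non-degenerate integer program with bounded subdeterminants is governed by the largest number of columns of an integer matrix with $r$ rows whose $r\times r$ minors are all non-zero and at most $\Delta$ in absolute value.
We show that this number lies between $c\,r\Delta^{1/(r-1)}$ and $4r\Delta^{1/(r-1)}$ for all $r\geq2$ and $\Delta\geq1$, where $c>0$ is an absolute constant.
For $\Delta\leq 2^r$ we also determine, up to a constant factor, by how much it exceeds~$r$.
The upper bound uses Gaussian measures on lattices.
The lower bound combines sparse random matrices, for small $\Delta$, with a random selection of points in a random lattice, for large $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of constraints of an integer program
\[
\max\left\{c^\intercal x : Bx\leq d,\ x\in\Z^r\right\},\qquad B\in\Z^{n\times r},
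\]
when the $r\times r$ minors of $B$ are bounded by a parameter $\Delta$ in absolute value.
A well-known conjecture predicts polynomial time algorithms for every fixed $\Delta$.
It has been confirmed for $\Delta\leq2$ in~\cite{AWZ}, and for all $\Delta$ in~\cite{AEGOVW,JB} under the assumption that none of these minors vanishes.
The algorithms for the latter case rely on the fact that $n$ cannot be much larger than $r$.

As is customary, we pass to the transpose.
A matrix $A\in\Z^{r\times n}$ of rank $r$ is \emph{generic} if none of its $r\times r$ minors is zero.
It is \emph{$\Delta$-submodular} if these minors are at most $\Delta$ in absolute value, and \emph{$\Delta$-modular} if moreover the value $\Delta$ is attained.
Following~\cite{KKS,KS}, for $r\geq2$ we write
\begin{align*}
\g(\Delta,r)&:=\max\left\{n:\text{some }A\in\Z^{r\times n}\text{ is generic and $\Delta$-modular}\right\},\\
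\g'(\Delta,r)&:=\max\left\{n:\text{some }A\in\Z^{r\times n}\text{ is generic and $\Delta$-submodular}\right\}.
\end{align*}
Thus $\g'(\Delta,r)=\max_{\Delta'\leq\Delta}\g(\Delta',r)$ is the smallest upper bound on $\g(\Delta,r)$ that is non-decreasing in $\Delta$, and it makes sense for all real $\Delta\geq1$.
The unit vectors and their sum show that $\g'(\Delta,r)\geq r+1$.
Kriepke, Kyureghyan and Schymura proved the following bounds.

\begin{theorem}[{\cite[Thms.~1.3 \& 1.4]{KKS}}]\label{thm:KKS}
If $p$ is the smallest prime larger than $\Delta$, then $\g(\Delta,r)\leq\max\{r,p\}+1$.
If $r\geq3$, then $\g(\Delta,r)\leq130\,r^3\Delta^{2/r}$.
\end{theorem}

They also gave a construction, which yields $\g'(\Delta,r)=\Omega(\Delta^{1/(r-1)}/\sqrt r)$, and asked whether $1/(r-1)$ is the correct exponent for fixed $r$.
Kriepke and Schymura~\cite{KS} later determined $\g(\Delta,2)$ exactly for large $\Delta$.
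An upper bound with the correct exponent can in fact be extracted from earlier work of B\'ar\'any, Harcos, Pach and Tardos.
Applying \cite[Thm.~2]{BHPT} to the symmetric parallelepiped spanned by the columns of a largest minor, together with Minkowski's second theorem, gives
\[
\g'(\Delta,r)=\cO\big(2^rr^4\log r\cdot\Delta^{1/(r-1)}\big).
\]
We do not claim the exponent as new.
These results still leave a gap that is exponential in $r$ for large $\Delta$, and a gap that is polynomial in $r$ even for $\Delta=2^r$.
Our main result gives the order of magnitude in both parameters at once.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $r\geq2$ and $\Delta\geq1$,
\[
c\,r\,\Delta^{\frac1{r-1}}\;\leq\;\g'(\Delta,r)\;\leq\;4\,r\,\Delta^{\frac1{r-1}}.
\]
\end{theorem}

In particular $\g(\Delta,r)\leq4r\Delta^{1/(r-1)}$, and no bound that is non-decreasing in $\Delta$ improves on this by more than a constant factor.
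Our lower bound does not prescribe the value of the largest minor.
For $\g$ itself we prove a matching lower bound only for fixed $r$ (Proposition~\ref{prop:fixed}), which completes an affirmative answer to the question from~\cite{KKS}.

For $\Delta\leq2^r$, Theorem~\ref{thm:main} only says that $\g'(\Delta,r)$ has order $r$, and the excess over $r$ is the more informative quantity.
Our second result determines its order and shows that it is $\cO(\log\Delta)$ throughout this range.

\begin{theorem}\label{thm:excess}
For all $r\geq2$ and $2\leq\Delta\leq2^r$ we have, with absolute implied constants,
\[
\g'(\Delta,r)-r=\Theta\left(1+\frac{\log_2\Delta}{\log_2(2r/\log_2\Delta)}\right).
\]
\end{theorem}

The upper bounds are proven in Section~\ref{sect:upper}, and the lower bounds, which take most of the work, in Section~\ref{sect:lower}.
To see what has to be achieved there, note that a column takes part in roughly $(en/r)^{r-1}$ minors.
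So we want a random matrix whose minors are at most $\Delta$ and vanish with probability about $1/\Delta$.
There are two obstacles.
For small $\Delta$, a dense random integer matrix is useless, because its minors have size about $r^{r/2}$.
We use a sparse matrix with heavy-tailed variances instead.
For very large $\Delta$, the natural probability is $(\log\Delta)/\Delta$, and we remove the logarithm by a random selection process.

The analogous problem with bounded \emph{entries} was studied by Konyagin and Sudakov~\cite{KoSu}, and by Karingula and Lovett~\cite{KL} in the language of MDS codes over the integers.
Constructions of that kind give bounds on the minors through Hadamard's inequality only when $\Delta\geq r^{r/2}$.
Without genericity the number of distinct columns can be much larger; Kroeker and Lund~\cite{KrLu} recently proved that it is $\cO(\Delta r^2)$.

\subsection*{Notations}
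We write $[r]=\{1,\ldots,r\}$, $\|\cdot\|$ for the Euclidean norm, and $\log$ for the natural logarithm.
The letter $C$ denotes positive absolute constants that may change from one occurrence to the next.
A quantity is \emph{large} if it exceeds a suitable absolute constant.
A \emph{circuit} is a minimal linearly dependent family of vectors.
For a lattice $\Gamma$, we denote by $\Gamma^*$ its dual in the linear span of $\Gamma$ and by $\lambda_i(\Gamma)$ its successive minima.
We use freely that a lattice of rank $k$ has at most $(1+2t/\lambda_1)^k$ points of norm at most $t$, and that the unit ball in $\R^k$ has volume at most $(18/k)^{k/2}$.

\section{Upper bounds on \texorpdfstring{$\g'(\Delta,r)$}{g'}}\label{sect:upper}

\subsection{A bound for all parameters using Gaussian measures}

A non-zero combination of the rows of a generic matrix has at most $r-1$ zero entries.
As in~\cite{BHPT,KoSu}, we get an upper bound by looking for combinations with many zeros.
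We choose them from a Gaussian distribution.
For $s>0$ and a discrete set $S$, let $\rho_s(S)=\sum_{x\in S}e^{-\pi\|x\|^2/s^2}$.
The first two of the following standard facts are consequences of Poisson summation, and the third is \cite[Lem.~1.5]{Ban}.

\begin{lemma}\label{lem:gauss}
Let $\Gamma$ be a lattice of rank $k$ and let $s>0$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_s(\Gamma)=s^k\rho_{1/s}(\Gamma^*)/\det\Gamma\geq s^k/\det\Gamma$.
\item $\rho_s(\Gamma+z)\leq\rho_s(\Gamma)$ for every $z$ in the span of $\Gamma$.
\item The points of norm larger than $s\sqrt k$ contribute at most $2^{-k}\rho_s(\Gamma)$ to $\rho_s(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $r=2$ the bound follows from Theorem~\ref{thm:KKS} and Bertrand's postulate, so let $r\geq3$.
Let $A\in\Z^{r\times n}$ be generic and $\Delta$-submodular, and put $\Gamma=A^\intercal\Z^r\subseteq\Z^n$.
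The Cauchy--Binet formula gives $\det\Gamma\leq\Delta\sqrt{n^r/r!}$.
Set $\sigma=3\Delta^{1/(r-1)}$ and $s=\sigma\sqrt{n/r}$, and pick $y\in\Gamma$ at random with probability proportional to $e^{-\pi\|y\|^2/s^2}$.
By Lemma~\ref{lem:gauss}~(i),
\[
\P(y=0)\leq\frac{\det\Gamma}{s^r}\leq\frac{\epsilon_r}{\sigma},\qquad\text{where }\epsilon_r=3^{1-r}\sqrt{r^r/r!}.
\]
Since $\epsilon_3<1/4$ and $\epsilon_{r+1}/\epsilon_r\leq\sqrt e/3<3/4$, we have $\epsilon_r\leq3/(4r)$.

Let $t_i>0$ be the norm of the orthogonal projection of the $i$-th unit vector onto the span of $\Gamma$, so that $\sum_it_i^2=r$.
For $j\in\Z$, the slice $\{x\in\Gamma:x_i=j\}$ is either empty or a translate of $\Gamma_i=\{x\in\Gamma:x_i=0\}$ at distance $|j|/t_i$ from the span of $\Gamma_i$.
Lemma~\ref{lem:gauss}~(ii) therefore gives
\[
\rho_s(\Gamma)\leq\rho_s(\Gamma_i)\sum_{j\in\Z}e^{-\pi j^2/(st_i)^2}\leq(1+st_i)\,\rho_s(\Gamma_i),
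\]
that is, $\P(y_i=0)\geq1/(1+st_i)$.
The average of the numbers $st_i$ is at most $\sigma$.
By convexity, the expected number of zero entries of $y$ is at least $n/(1+\sigma)\geq3n/(4\sigma)$.
By genericity it is at most $r-1+n\P(y=0)$.
Hence
\[
\frac{3n}{4\sigma}\leq r-1+\frac{3n}{4r\sigma},
\]
which rearranges to $n\leq4r\sigma/3=4r\Delta^{1/(r-1)}$.
\end{proof}

\subsection{A bound on the excess using duality}

The matroids with a $\Delta$-submodular representation are closed under duality (see~\cite[Sect.~4]{OW}).
For generic matrices this reads as follows.

\begin{lemma}\label{lem:dual}
For $r,k\geq2$, we have $\g'(\Delta,r)\geq r+k$ if and only if $\g'(\Delta,k)\geq r+k$.
\end{lemma}

\begin{proof}
Let $A\in\Z^{r\times(r+k)}$ be generic and $\Delta$-submodular, and let the rows of $A'\in\Z^{k\times(r+k)}$ be a basis of the lattice $\ker A\cap\Z^{r+k}$.
Up to sign, each maximal minor of $A'$ is the complementary minor of $A$ divided by the greatest common divisor of all maximal minors of $A$.
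So $A'$ is generic and $\Delta$-submodular as well.
\end{proof}

For $2\leq\Delta\leq2^r$ we abbreviate
\begin{equation}\label{eq:xy}
y=\frac{2r}{\log_2\Delta}\in[2,2r]\qquad\text{and}\qquad x=\frac{\log_2\Delta}{\log_2y}=\frac{2r}{y\log_2y},\qquad\text{so that }\Delta^{1/x}=y.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:excess}]
If $y<200$, then $x\geq r/800$, and the claim follows from $\g'(\Delta,r)\leq4r2^{r/(r-1)}\leq16r$.
Let $y\geq200$ and $k=\lceil4x\rceil+1$.
If $\g'(\Delta,r)\geq r+k$, then Lemma~\ref{lem:dual} and the upper bound for $k$ rows give
\[
r\leq\g'(\Delta,k)\leq4ky^{1/4}\leq(16x+8)\,y^{1/4}\leq48\,ry^{-3/4}<r.
\]
This contradiction shows that $\g'(\Delta,r)-r<4x+2$.
\end{proof}

\section{Generic \texorpdfstring{$\Delta$}{Delta}-submodular matrices with many columns}\label{sect:lower}

We give three constructions.
The first handles a bounded number of rows.
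For large $r$, the second handles $\Delta\leq r^{4r}$ and the third $\Delta\geq r^{4r}$.
They are combined in Section~\ref{sect:final}.

\subsection{A construction for a fixed number of rows}

As in~\cite{BHPT,KKS}, we lift the moment curve from a finite field.
In addition we prescribe the largest minor.

\begin{proposition}\label{prop:fixed}
For each $r\geq2$ there is a $\Delta_0(r)$ such that $\g(\Delta,r)\geq\Delta^{1/(r-1)}/(2r^2)$ for all integers $\Delta\geq\Delta_0(r)$.
\end{proposition}

\begin{proof}
Let $b=\lfloor\Delta^{1/r}\rfloor+1$ and write $\Delta=\sum_{i=0}^{r-1}d_ib^i$ in base $b$.
The matrix $B$ with rows $be_1-e_2,\ldots,be_{r-1}-e_r$ and $(d_0,\ldots,d_{r-1})$ has $|\det B|=\Delta$.
Put $z=(\Delta/r^r)^{1/(r-1)}$.
As $\Delta\to\infty$, the number of primes in $[z/2,z]$ tends to infinity, and eventually fewer than $r$ of them divide $\Delta$.
So we can choose a prime $p\in[z/2,z]$ with $p\nmid\Delta$ and $p>\max\{b,r\}$.

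Multiplying an $r\times p$ Vandermonde matrix over $\F_p$ by an invertible matrix, we obtain $\gamma_1,\ldots,\gamma_p\in\F_p^r$ such that any $r$ of them are independent and the first $r$ are the columns of $B$ modulo $p$.
The body $B\cdot[-1/r,1/r]^r$ has volume at least $2^rp^{r-1}$.
By Minkowski's theorem, for each $i>r$ it contains a non-zero point $a_i$ of the lattice $\Z\gamma_i+p\Z^r$.
The entries of $a_i$ are at most $b<p$ in absolute value, so $a_i$ reduces to a non-zero multiple of $\gamma_i$.
Thus $A=(B,a_{r+1},\ldots,a_p)$ is generic.
All columns of $B^{-1}A$ have norm at most $1$, so $A$ is $\Delta$-modular by Hadamard's inequality.
\end{proof}

\subsection{A construction for small \texorpdfstring{$\Delta$}{Delta} using sparse random matrices}

The goal of this part is the following statement.

\begin{proposition}\label{prop:small}
There are absolute constants $c_1,C_1>0$ such that $\g'((C_1K)^r,r)\geq c_1Kr$ whenever $r$ and $K$ are large and $K\leq r^4$.
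\end{proposition}

We build a matrix with $2r$ rows, $r$ \emph{hidden} columns and $n$ \emph{visible} columns, and contract the hidden columns at the end.
Most entries are small or zero.
Their variances follow a heavy-tailed profile, similar in spirit to the irregular erasure codes of~\cite{LMSS}, which increases the minors only by a factor $C^r$.

Let $r\leq n\leq Kr$, and put
\[
\kappa=\sqrt K,\qquad m=\lceil r/\log r\rceil,\qquad\omega_j=\max\{1,r/j\}\quad(j\geq1).
\]
Fix a prime $q$ with $K^{r/m}\leq q\leq2K^{r/m}$.
We will often use that
\[
r^m\leq C^r,\qquad K^m\leq C^r,\qquad q\geq K,\qquad\log q\leq C\log^2r.
\]

Let $\xi(\sigma)$ be the difference of two independent Poisson variables with mean $\sigma^2/2$.
It has mean $0$, variance $\sigma^2$, and $\E e^{2\pi i\theta\xi(\sigma)}=\exp(-\sigma^2(1-\cos2\pi\theta))$.
Recall that $1-\cos2\pi\theta\geq8\dist(\theta,\Z)^2$.
If $\xi_j=\xi(\sigma_j)$ are independent, $\sigma^2=\sum_j\sigma_j^2$, and all $v_j\in\F_q$ are non-zero, then Fourier inversion and the convexity of the exponential function give
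\begin{equation}\label{eq:LO}
\P\Big(\sum_j\xi_jv_j=0\Big)\leq\frac1q\sum_{\theta\in\F_q}e^{-\sigma^2(1-\cos(2\pi\theta/q))}\leq\frac1q+\frac1\sigma.
\end{equation}

Let $M$ be the $(2r-m)\times(r+n)$ matrix with independent entries
\[
M_{ij}=\xi\big(\kappa\,\omega_i\omega_j/\sqrt r\big).
\]
The first $r$ columns are the hidden ones.
The missing $m$ rows will be added later.
For a set $I$ of $r$ visible columns, $M_I$ denotes the $(2r-m)\times2r$ submatrix formed by the hidden columns and those in $I$.

Let $\cE$ be the event that, over $\F_q$, any $\lfloor r/100\rfloor$ columns of $M$ are independent, and any $\lfloor r/100\rfloor$ rows of the hidden part of $M$ are independent.

\begin{lemma}\label{lem:sparse}
$\P(\cE)\geq0.9$.
\end{lemma}

\begin{proof}
Consider either the first $r$ rows of $M$ or the transpose of the hidden part.
This is a matrix with $r$ rows and at most $2Kr$ columns, and the entries in row $i$ have variance at least $Kr/i^2$.
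Suppose that $k\leq r/100$ of its columns form a circuit.
Then some $k-1$ rows determine the linear relation up to scaling, and all its coefficients are non-zero.
Condition on these rows, and put $u=\sqrt{rk}\geq10k$.
By \eqref{eq:LO}, each other row $i\leq u$ satisfies the relation with probability at most $2/\kappa$.
There are at least $u-k\geq0.9u$ such rows.
Since $(r/k)^{2k}=(u/k)^{4k}\leq e^{4u}$, a circuit of size $k$ exists with probability at most
\[
\binom{\lfloor2Kr\rfloor}{k}\binom r{k-1}\Big(\frac2\kappa\Big)^{0.9u}\leq(2e^2K)^k\Big(\frac rk\Big)^{2k}\Big(\frac2\kappa\Big)^{0.9u}\leq(C\kappa^{-0.7})^u.
\]
As $u\geq k$ and $K$ is large, the sum over $k$ is at most $0.05$.
\end{proof}

Now fix $I$, and let $F$ be either $M_I$ or $M_I^\intercal$.
In both cases $F$ is an $a\times b$ matrix with $\{a,b\}=\{2r-m,2r\}$ and independent entries $F_{ij}=\xi(\kappa\omega_i\omega_j/\sqrt r)$.
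For $v\in\F_q^b$ define
\[
\psi_v(\theta)=\frac Kr\sum_{j=1}^b\omega_j^2\Big(1-\cos\frac{2\pi\theta v_j}q\Big),\qquad\varphi(v)=\frac1q\sum_{\theta\in\F_q}e^{-\psi_v(\theta)}.
\]
Since $\omega_i\geq1$, each row of $F$ is orthogonal to $v$ with probability at most $\varphi(v)$.
Note that $\varphi(v)\geq1/q$ and that $\varphi$ is invariant under scaling.
Let $\varphi^*(F)$ be the maximum of $\varphi$ over the non-zero vectors in the kernel of $F$ over $\F_q$, and $\varphi^*(F)=0$ if there are none.
On $\cE$ such vectors have more than $r/100$ non-zero entries, so \eqref{eq:LO} gives
\begin{equation}\label{eq:range}
\varphi^*(F)\leq11/\kappa\qquad\text{on }\cE.
\end{equation}

The next lemma is the core of the construction.
Its proof uses the level sets of Hal\'asz~\cite{Hal} and the Cauchy--Davenport theorem, in the manner of inverse Littlewood--Offord theory~\cite{NV,FJLS}.
It is essential that only a factor $C^r$ is lost.

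\begin{lemma}\label{lem:core}
For $0<\tau\leq11/\kappa$, we have
\[
\P\big(\tau/2<\varphi^*(F)\leq\tau\big)\leq C^rK^{-r}\max\{1,\tau^{a-b}\}.
\]
\end{lemma}

\begin{proof}
First let $\tau\leq40/q$.
If $a=b-m$, then the right hand side is at least $1$, because $q^m\geq K^r$.
If $a=b+m$, then the union bound over all $v$ with $\varphi(v)\leq\tau$ gives $q^b\tau^a\leq C^rq^{-m}\leq C^rK^{-r}$.
So let $\tau>40/q$.
Suppose that the event occurs, and let $v$ be a kernel vector attaining $\varphi^*(F)$.
We scale it so that $v_{j_0}=1$ for some index $j_0$.

\smallskip\noindent\emph{Step 1: The structure of $v$.}
Put $T_\ell=\{\theta:\psi_v(\theta)\leq\ell\}$.
We have $\tau/2<\varphi(v)\leq\sum_{\ell\geq1}e^{1-\ell}|T_\ell|/q$ and $\sum_{\ell\geq1}e^{1-\ell/2}<5$.
Hence there is an integer $\ell\geq1$ with
\[
|T_\ell|/q\geq\mu:=e^{\ell/2}\tau/10.
\]
In particular, $\tau\leq10e^{-\ell/2}$ and $\ell\leq2\log q\leq r$.
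Let $f_0(x)$ be the average of $1-\cos(2\pi\theta x/q)$ over $\theta\in T_\ell$.
By Parseval's identity, at most $4/\mu$ elements $x\in\F_q$ satisfy $f_0(x)\leq1/2$.
By Hoeffding's inequality, there are $d=\lceil64\log q\rceil$ elements $\theta_1,\ldots,\theta_d\in T_\ell$ such that
\[
f(x)=\frac1d\sum_{i=1}^d\Big(1-\cos\frac{2\pi\theta_ix}q\Big)
\]
differs from $f_0(x)$ by at most $1/4$ for all $x\in\F_q$.
Writing $\cB(\eta)=\{x:f(x)\leq\eta\}$, we get $|\cB(1/4)|\leq4/\mu<q$.
The function $\sqrt f$ is subadditive.
So for $0<\eta\leq1/4$, the $\lfloor1/(2\sqrt\eta)\rfloor$-fold sumset of $\cB(\eta)$ lies in $\cB(1/4)$, and the Cauchy--Davenport theorem yields
\begin{equation}\label{eq:bohr}
|\cB(\eta)|\leq1+16\sqrt\eta/\mu\qquad(0<\eta\leq1/4).
\end{equation}
Since all $\theta_i$ lie in $T_\ell$, we have $\sum_j\omega_j^2f(v_j)\leq r\ell/K$.
Thus $J=\{j:f(v_j)>1/4\}$ satisfies
\begin{equation}\label{eq:J}
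\sum_{j\in J}\omega_j^2\leq4r\ell/K.
\end{equation}

\smallskip\noindent\emph{Step 2: Counting the entries outside $J$.}
Fix $\ell$, $\theta_1,\ldots,\theta_d$ and $J$ satisfying \eqref{eq:bohr} and \eqref{eq:J}, and let $k=b-|J|$.
By \eqref{eq:bohr},
\[
\sum_{x\in\cB(1/4)}e^{-Kf(x)/\ell}=\int_0^\infty e^{-u}\,\big|\cB(\min\{1/4,u\ell/K\})\big|\,du\leq1+\frac{16\sqrt\ell}{\kappa\mu}.
\]
The entries of $v$ outside $J$ lie in $\cB(1/4)$ and satisfy $\sum_{j\notin J}Kf(v_j)/\ell\leq r$.
So there are at most $e^r(\beta/\tau)^k$ possibilities for them, where
\[
\beta=\tau+160\sqrt\ell\,e^{-\ell/2}/\kappa\leq C\min\{1/\kappa,e^{-\ell/4}\}.
\]
We claim that
\begin{equation}\label{eq:beta}
\beta^k\leq C^rK^{-r}.
\end{equation}
If $\ell\leq\kappa$, then \eqref{eq:J} gives $k\geq2r-m-4r/\kappa$, and $\beta\leq C/\kappa$ proves the claim.
If $\ell>\kappa$, it suffices to show that $\ell k\geq4r\log K$.
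This is clear for $k\geq r/4$, because $K$ is large.
For $k<r/4$, the set $J$ contains at least $k+1$ elements of $[2k+1]$, so that
\[
\frac{4r\ell}K\geq\frac{(k+1)r^2}{(2k+1)^2}\geq\frac{r^2}{4(k+1)}.
\]
Hence $\ell k\geq rK/16-\ell\geq4r\log K$, and \eqref{eq:beta} follows.

\smallskip\noindent\emph{Step 3: Eliminating the entries in $J$.}
Let $J'\subseteq J\setminus\{j_0\}$ index a basis of the span of the columns of $F$ in $J\setminus\{j_0\}$.
Choose a set $S$ of $|J'|$ rows on which these basis columns are independent.
There is a kernel vector $v'$ that agrees with $v$ outside $J\setminus\{j_0\}$ and vanishes on $J\setminus(J'\cup\{j_0\})$.
It is non-zero, so $\varphi(v')\leq\varphi^*(F)\leq\tau$.
Moreover, $v'$ is determined by the data
\[
\ell,\quad\theta_1,\ldots,\theta_d,\quad j_0,\quad J,\quad J',\quad S,\quad(v_j)_{j\notin J}
\]
together with the rows of $F$ in $S$.
Fix these data and condition on the rows in $S$.
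If the resulting vector satisfies $\varphi(v')\leq\tau$, then all other rows are orthogonal to it with probability at most $\tau^{a-|J'|}\leq\tau^{a-b+k}$.
Since $q^d\leq e^r$, there are at most $C^r$ choices for the data other than $(v_j)_{j\notin J}$.
Each of them contributes at most $e^r\beta^k\tau^{a-b}$, and \eqref{eq:beta} completes the proof.
\end{proof}

Let $\lambda_I$ be the smallest norm of a non-zero vector $v\in\Z^{2r}$ with $M_Iv=0$.

\begin{lemma}\label{lem:kernel}
We have $\P(\cE\text{ and }\rk M_I<2r-m)\leq C^rK^{-r}$ and $\E[\mathbf1_{\cE}\,\lambda_I^{-m}]\leq C^rK^{-r}$.
\end{lemma}

\begin{proof}
By \eqref{eq:range}, the positive values of $\varphi^*$ on $\cE$ are covered by $\cO(\log q)$ intervals $(\tau/2,\tau]$ with $\tau\leq11/\kappa$.
Summing Lemma~\ref{lem:core} over them for $F=M_I^\intercal$ gives the first claim.
For $F=M_I$ it gives $\E[\mathbf1_{\cE}\,\varphi^*(M_I)^m]\leq C^rK^{-r}$.
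A shortest vector $v$ is primitive, hence non-zero modulo $q$.
We have $\psi_v(\theta)\leq1$ for all integers $\theta$ with $|\theta|\leq q/(5\sqrt{Kr}\lambda_I)$, and thus $\varphi^*(M_I)\geq1/(15\sqrt{Kr}\lambda_I)$.
So $\lambda_I^{-m}\leq C^r\varphi^*(M_I)^m$, which gives the second claim.
\end{proof}

We now add the missing rows.
Let $L=r^{10}$, and let $\widehat M$ arise from $M$ by appending $m$ rows with independent entries $\xi(L^2)$.
Let $\cE'$ be the event that all rows of $M$ have norm less than $L$ and all new rows have norm at most $L^3$.
Markov's inequality for the sums of the squared entries gives $\P(\cE')\geq0.99$.
The proof of the next lemma follows the least common denominator method of Rudelson and Vershynin~\cite{RV}.

\begin{lemma}\label{lem:dense}
For every $I$, we have $\P(\cE\cap\cE'\text{ and }\det\widehat M_I=0)\leq C^rK^{-r}$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_m\in\Z^{2r}$ be the new rows of $\widehat M_I$.
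For $D\geq1$, call a unit vector $u$ \emph{$D$-free} if no non-zero integer vector of norm at most $D/2$ is within distance $1/(2L)$ of $\R u$.
In that case, $\dist(\theta u,\Z^{2r})\geq\min\{|\theta|,1/(2L)\}$ for $|\theta|\leq D/4$, so that
\[
\big|\E e^{2\pi i\theta\langle x_j,u\rangle}\big|\leq e^{-8L^4\theta^2}+e^{-2L^2}.
\]
Esseen's inequality~\cite{Ess} states that $\P(|\zeta|\leq\delta)\leq C\delta\int_{-1/\delta}^{1/\delta}|\E e^{2\pi i\theta\zeta}|\,d\theta$ for every real random variable $\zeta$.
It yields
\begin{equation}\label{eq:esseen}
\P\big(|\langle x_j,u\rangle|\leq L^2/D\big)\leq C\big(1/D+e^{-2L^2}\big)\qquad\text{if $u$ is $D$-free}.
\end{equation}

Condition on $M$, and assume that its rows have norm less than $L$ and that $\rk M_I=2r-m$.
If $\widehat M_I$ is singular, then some $x_i$ lies in the span of the other rows.
Fix $i$.
Depending only on the other rows, choose a non-zero integer vector $w$ orthogonal to them, and a shortest non-zero integer vector $y$ with $\dist(y,\R w)\leq1/L$.
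Put $D=\|y\|$.
By minimality, $w/\|w\|$ is $D$-free.
So is $y/D$, because a vector of norm at most $D/2$ within distance $1/(2L)$ of $\R y$ is within distance $1/L$ of $\R w$.
If the rows $x_j$ with $j\neq i$ have norm at most $L^3$, then
\[
M_Iy=0\qquad\text{and}\qquad|\langle x_j,y\rangle|\leq L^2\quad(j\neq i).
\]
Here the first equation holds because $M_Iy$ is an integer vector with entries less than $1$ in absolute value.

Let $t=2^k\lambda_I\leq e^{L^2}$ with an integer $k\geq0$.
The kernel lattice of $M_I$ has rank $m$, so it contains at most $(5t/\lambda_I)^m$ candidates $y$ with $t\leq\|y\|<2t$.
By \eqref{eq:esseen}, each candidate with a $\|y\|$-free direction satisfies the $m-1$ inequalities above with probability at most $(C/t)^{m-1}$.
Given the other rows, and if $t\leq D<2t$, we have $\langle x_i,w\rangle=0$ with probability at most $C/t$, again by \eqref{eq:esseen}.
So each of the at most $2L^2$ values of $t$ contributes at most $(C/\lambda_I)^m$.
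The case $D>e^{L^2}$ contributes at most $Ce^{-L^2}\leq K^{-r}$.
Summing over $i$ and applying Lemma~\ref{lem:kernel} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Take $n=\lfloor c_0Kr\rfloor$ with a small absolute constant $c_0>0$.
By Lemma~\ref{lem:dense}, the probability that $\cE\cap\cE'$ holds and some $\widehat M_I$ is singular is at most $\binom nrC^rK^{-r}\leq(ec_0C)^r\leq0.1$.

To bound the minors, divide column $j$ of $\widehat M$ by $\omega_j$, row $i$ of $M$ by $\omega_i$, and each new row by $L^2\sqrt r$.
Then every column has expected squared norm at most $2K$.
With probability at least $0.8$, the squared norms of the hidden columns sum to at most $20Kr$ and those of the visible columns to at most $20Kn$.
Fix an outcome with this property in which all $\widehat M_I$ are non-singular.
We keep the at least $n/2$ visible columns whose rescaled squared norm is at most $40K$.
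For every set $I$ of these columns, Hadamard's inequality and the inequality of arithmetic and geometric means give
\[
0<|\det\widehat M_I|\leq(40K)^r\,(r^r/r!)^2\,(L^2\sqrt r)^m\leq(C_1K)^r.
\]
Finally, by unimodular row operations we make the hidden columns vanish in the last $r$ rows.
Let $H$ be their remaining $r\times r$ block, and let $A$ consist of the last $r$ rows of the visible columns that we kept.
Then $|\det\widehat M_I|=|\det H|\cdot|\det A_I|$, so $A$ is generic and $(C_1K)^r$-submodular.
\end{proof}

\subsection{A construction for large \texorpdfstring{$\Delta$}{Delta} using random lattices}

In this part we prove the following.

\begin{proposition}\label{prop:large}
There is an absolute constant $c_2>0$ such that $\g'(R^r,r)\geq c_2rR^{r/(r-1)}$ whenever $r$ is large and $R\geq r^4$.
\end{proposition}

It suffices to find that many points of norm at most $R$, any $r$ of them independent, in some lattice $\Lambda\subseteq\R^r$ of determinant $1$.
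Indeed, by Hadamard's inequality their coordinates with respect to a lattice basis form a generic $R^r$-submodular matrix.
Put
\[
s=R/\sqrt r,\qquad U=R^{r/(r-1)},\qquad W=U/(5s).
\]
Let $\nu$ be the measure that gives mass $s^{-r}e^{-\pi\|x\|^2/s^2}$ to every $x\in\Lambda$ with $\|x\|\leq R$.
By Lemma~\ref{lem:gauss}, its total mass is at least $1-2^{-r}$.
Let $\gamma_k$ be the $\nu^k$-measure of the set of $k$-tuples that form a circuit.

We choose $\Lambda$ from the invariant probability measure on lattices of determinant $1$, so that $\Lambda^*$ has the same distribution.
The mean value theorem of Siegel and Rogers~\cite{Sie,Rog} states that, for $1\leq k\leq r-1$ and measurable $\Phi\geq0$ on $(\R^r)^k$, the sum of $\Phi$ over all linearly independent $k$-tuples in $\Lambda$ has expectation $\int\Phi$.

\begin{lemma}\label{lem:lattice}
There is a lattice $\Lambda\subseteq\R^r$ of determinant $1$ with $\lambda_1(\Lambda)\geq1$ such that
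\begin{enumerate}[label=(\roman*)]
\item $\gamma_k\leq C^r(r/k)^{r/2}U^{1-r}$ for $1\leq k<r$, and $\gamma_r\leq C^rU^{1-r}\log R$,
\item $\displaystyle\sum_{w\in\Lambda^*,\ 0<\|w\|<W}\frac2{s\|w\|}\leq\frac14$ \ and \ $\displaystyle\sum_{w\in\Lambda^*,\ \|w\|\geq W}\Big(\frac2{s\|w\|}\Big)^{r+1}\leq C^rU^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that $\lambda_1(\Lambda)<1$ is at most $(18/r)^{r/2}$.
Integration in polar coordinates shows that the sums in (ii) have expectations at most $20(18/25)^{r/2}$ and $C^rR^{-r}/U=C^rU^{-r}$.

For (i), note that $\gamma_1=s^{-r}$, and let $2\leq k\leq r$.
A circuit $(a_1,\ldots,a_k)$ has a primitive relation $v\in\Z^k$ without zero entries, so $\|v\|\geq\sqrt k$.
The number $|v_i|$ is the index of the lattice generated by the $a_j$ with $j\neq i$ in the lattice generated by all $a_j$.
If $\lambda_1(\Lambda)\geq1$, the latter has determinant at least $r^{-r/2}$ by Minkowski's theorem.
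Hence $\|v\|\leq R^{2r}$ for circuits in the support of $\nu^k$.

Let the rows of $T\in\Z^{(k-1)\times k}$ be a basis of $\Z^k\cap v^\perp$, so that $\det(TT^\intercal)=\|v\|^2$.
Each circuit with relation $v$ equals $(b_1,\ldots,b_{k-1})T$ for unique independent $b_1,\ldots,b_{k-1}\in\Lambda$.
By the mean value theorem, these circuits have expected measure at most
\[
s^{-rk}\Big(\int_{\R^{k-1}}e^{-\pi\|T^\intercal z\|^2/s^2}\,dz\Big)^r=(s\|v\|)^{-r}.
\]
For $t\geq\sqrt k$, at most $(Ct/\sqrt k)^k$ vectors of $\Z^k$ have norm at most $t$.
Summing dyadically over $\sqrt k\leq\|v\|\leq R^{2r}$, we obtain $C^r(s\sqrt k)^{-r}$ for $k<r$, and $C^rR^{-r}\log R$ for $k=r$.
As $R^r=U^{r-1}$, Markov's inequality shows that all the claims hold simultaneously with positive probability.
\end{proof}

Fix this lattice, a small absolute constant $\varepsilon>0$, and a parameter $Q\geq1$.
We sample $N=\lfloor\varepsilon rUQ\rfloor$ points independently from a probability measure $\mu\leq2\nu$.
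The expected number of circuits of size $k$ in the sample is at most $(2N)^k\gamma_k/k!$.
Using Lemma~\ref{lem:lattice}~(i) and $(r/k)^{3r/2}\leq r^{3(r-k)}$, this is at most
\begin{equation}\label{eq:circuits}
NC^r(\varepsilon Q)^{k-1}(r^3/U)^{r-k}\quad\text{for }k<r,\qquad\quad N(C\varepsilon Q)^{r-1}\log R\quad\text{for }k=r.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:large} for $\log R\leq2^r$]
Take $Q=1$ and let $\mu$ be proportional to $\nu$.
For large $r$ we have $r^3/U\leq1/r\leq\varepsilon$.
So if $\varepsilon$ is small, then \eqref{eq:circuits} shows that some sample has at most $N/2$ circuits of size at most $r$.
Delete one point from each of them.
\end{proof}

For larger $R$ we need to gain a logarithmic factor over this deletion argument, as in the theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS}.
We need explicit dependence on $r$, and we have to allow hyperplanes with many sample points.
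The proof of the following lemma adapts the weight process of Martinsson~\cite{Mar}.
Hypergraph versions of that process appear in~\cite{DLMVY,YZ}, and related results for $r=3$ in~\cite{PLX}.

A set family is \emph{linear} if any two members share at most one element.
A linear family is \emph{triangle-free} if no three members pairwise intersect in three distinct elements.

\begin{lemma}\label{lem:process}
Let $\cH$ be a linear triangle-free family of subsets of $[N]$, let $e_k=\sum_{h\in\cH}\binom{|h|}k$, and let $0<p<1/4$.
Then there is a set $Z\subseteq[N]$ with $|Z\cap h|\leq r-1$ for all $h\in\cH$ and
\[
|Z|\geq pN-\frac{2(3p)^re_r}{\log(1/(4p))}-3(3p)^{r+1}e_{r+1}.
\]
\end{lemma}

\begin{proof}
Every $h\in\cH$ carries a multiplier $F_h$, initially $1$.
We process $u=1,\ldots,N$ in order.
At step $u$, let $\alpha_u=p\prod_{h\ni u}F_h$.
Put $\beta_u=\alpha_u$ if $\alpha_u\leq1/4$, and $\beta_u=0$ otherwise.
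Select $u$ with probability $\beta_u$, and let $X_u$ indicate this event.
Call $h\ni u$ \emph{active} at step $u$ if exactly $r-2$ of its elements were selected earlier and $F_h\leq2$.
The multiplier of every active $h\ni u$ is then multiplied by $(1-X_u)/(1-\beta_u)$, a factor with conditional mean $1$.
Thus $F_h\in\{0\}\cup[1,3]$ at all times.
By linearity, a step $u<v$ changes at most one factor in $\prod_{h\ni v}F_h$, so $\E\alpha_v=p$.

We claim that if $u_1,\ldots,u_k$ are distinct elements of some $h\in\cH$, and each $Y_i$ is one of $\alpha_{u_i}$, $\beta_{u_i}$, $X_{u_i}$, then
\begin{equation}\label{eq:product}
\E[Y_1\cdots Y_k]\leq(3p)^k.
\end{equation}
Consider the process that equals the current value of $3p\prod_{h'\ni u_i,\,h'\neq h}F_{h'}$ before step $u_i$, and equals $Y_i$ afterwards.
It is a non-negative supermartingale, because $F_h\leq3$.
A step $u\in h$ changes this process only if $u=u_i$, by linearity.
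A step $u\notin h$ changes at most one of the $k$ processes, since $\cH$ is linear and triangle-free.
So their product is a supermartingale, and \eqref{eq:product} follows.

We have $\alpha_v=0$ or $\alpha_v\geq p$.
In the second case, $-\log(1-\beta_u)\leq2\beta_u$ gives
\[
0\leq\log\frac{\alpha_v}p\leq2\sum_{h\ni v}\ \sum_{\substack{u_1<\cdots<u_{r-1}<v\\u_1,\ldots,u_{r-1}\in h}}X_{u_1}\cdots X_{u_{r-2}}\beta_{u_{r-1}}.
\]
Together with \eqref{eq:product}, this shows that $\sum_v\E[\alpha_v\log(\alpha_v/p)]\leq2(3p)^re_r$, where $0\log0=0$.
Therefore
\[
\sum_v\E X_v=pN-\sum_v\E\big[\alpha_v\mathbf1_{\alpha_v>1/4}\big]\geq pN-\frac{2(3p)^re_r}{\log(1/(4p))}.
\]

Finally, discard each selected $v$ that is preceded by at least $r-1$ selected elements of some $h\ni v$.
For such a pair, $F_h\neq0$ at step $v$.
So $h$ was not active when its $(r-1)$-st selected element $u'$ was processed, which means that $F_h>2$ at that time.
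Hence the $\beta_u$ of the elements $u\in h$ between the $(r-2)$-nd selected element and $u'$ sum to at least $(\log2)/2>1/3$.
The number of discarded elements is thus at most
\[
3\sum_{h\in\cH}\ \sum_{\substack{u_1<\cdots<u_{r+1}\\u_1,\ldots,u_{r+1}\in h}}X_{u_1}\cdots X_{u_{r-2}}\beta_{u_{r-1}}X_{u_r}X_{u_{r+1}}.
\]
By \eqref{eq:product}, this has expectation at most $3(3p)^{r+1}e_{r+1}$.
\end{proof}

From now on let $\log R>2^r$, and put
\[
Q=R^{1/r^4},\qquad W'=WQ^{20r}.
\]
Since $r$ is large, we have
\[
Q\geq r^{10r}\log R,\qquad Q^{100r^2}\leq R^{0.1},\qquad N\leq R^{1.1},\qquad W'\leq\sqrt R.
\]
The \emph{normal} of a lattice hyperplane is the primitive vector $w\in\Lambda^*$ orthogonal to it, which is unique up to sign.
Recall that $\det(\Lambda\cap w^\perp)=\|w\|$.

\begin{lemma}\label{lem:planes}
Let $w\in\Lambda^*$ be primitive.
\begin{enumerate}[label=(\roman*)]
\item If $\|w\|\leq\sqrt R$, then $\nu(w^\perp)\leq2/(s\|w\|)$.
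\item If $w^\perp$ is spanned by points in the support of $\nu$, then $\|w\|\leq R^r$ and $2\nu(w^\perp)\leq Q/(R\|w\|)$.
\item Every linear subspace $V$ of codimension two satisfies $2\nu(V)\leq Q/R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Lambda\cap w^\perp$.

(i): Minkowski's second theorem and $\lambda_1(\Gamma)\geq1$ give $\lambda_{r-1}(\Gamma)\leq r^r\sqrt R$.
Hence $\lambda_1(\Gamma^*)\geq1/\lambda_{r-1}(\Gamma)>\sqrt r/s$.
By Lemma~\ref{lem:gauss}~(iii) we have $\rho_{1/s}(\Gamma^*)\leq2$, and Lemma~\ref{lem:gauss}~(i) gives the claim.

(ii): The first bound is Hadamard's inequality.
The parallelepiped of $r-1$ spanning points contains a fundamental domain of $\Gamma$.
Comparing volumes, $\Gamma$ has at most $(2rR)^{r-1}/\|w\|$ points of norm at most $R$, and each has mass at most $s^{-r}$.

(iii): There are at most $(3R)^{r-2}$ points of $\Lambda\cap V$ of norm at most $R$.
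\end{proof}

Call $x\in\Lambda$ \emph{good} if it is not orthogonal to any $w\in\Lambda^*$ with $0<\|w\|<W$.
By Lemmas~\ref{lem:lattice}~(ii) and~\ref{lem:planes}~(i), the good points have $\nu$-measure at least $1/2$.
We sample from the normalized restriction $\mu$ of $\nu$ to the good points.
An \emph{edge} is a circuit of size $r$ in the sample.
It spans a hyperplane whose normal has norm between $W$ and $R^r$.
Call a lattice hyperplane \emph{heavy} if its normal has norm at most $W'$.
A good point lies in at most $(3W'/W)^r\leq Q^{21r^2}$ heavy hyperplanes.
By Lemma~\ref{lem:planes}~(i), each of them satisfies $N\mu(w^\perp)\leq Q^2$.

\begin{lemma}\label{lem:degrees}
Condition on the values of some of the sample points, and let $S$ be a linearly independent set of $j$ of them, with $1\leq j\leq r-2$.
Consider the edges that consist of $S$ and $r-j$ points not conditioned on.
Their expected number is at most $Q^{4r}$.
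If $S$ does not lie in two distinct heavy hyperplanes, then the expected number of those whose span is not heavy is at most $Q^{-16r}$.
\end{lemma}

\begin{proof}
The lattice $\Lambda^*\cap S^\perp$ has rank $k=r-j\geq2$ and satisfies $\lambda_1\geq W$.
By Lemma~\ref{lem:planes}~(ii), the expected number of edges with a given normal $w$ is at most $(N\mu(w^\perp))^k\leq(Q^3W/\|w\|)^k$.
By Henk's inequality~\cite{Henk}, a lattice of rank $k$ has at most $2^k\prod_i(1+2t/\lambda_i)$ points of norm at most $t$.
So for $t\geq W$ there are at most $(10t/W)^k$ normals with $t\leq\|w\|<2t$.
Under the additional assumption we have $\lambda_2>W'$, and for $t\geq W'$ this count improves by the factor $W/W'=Q^{-20r}$.
Summing over at most $2r\log R$ dyadic values of $t$ gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large} for $\log R>2^r$]
As in~\cite{DLR}, we first remove short cycles from the sample.
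We list five types of \emph{bad} configurations, each with a bound on its expected number.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item Circuits of size less than $r$. By \eqref{eq:circuits}, the bound is $NC^rQ^r/U$.
\item Two points that both lie in two distinct heavy hyperplanes. By Lemma~\ref{lem:planes}~(iii), the bound is $N^2Q^{42r^2+1}/R^2$.
\item Three points $x,y,z$ such that $x,y$ lie in a common heavy hyperplane and $z$ lies in two distinct heavy hyperplanes, one through $x$ and one through $y$. Exposing $x,y,z$ in this order, we get $N\cdot Q^{21r^2+2}\cdot NQ^{42r^2+1}/R^2$.
\item Two edges with distinct spans that share at least two points and contain no pair of type (B2). The shared points are independent, there are at most $r-2$ of them, and one of the spans is not heavy. Exposing that edge last, Lemma~\ref{lem:degrees} gives $NQ^{4r}\cdot2^rQ^{-16r}$.
\item Three edges with distinct spans, not all heavy, that contain no pair of type (B2) and pairwise share exactly one point, these three points being distinct. Exposing an edge whose span is not heavy last, Lemma~\ref{lem:degrees} gives $NQ^{4r}\cdot rQ^{4r}\cdot r^2Q^{-16r}$.
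\end{enumerate}
Each of these five bounds is at most $N/Q$.

Let $E_r$ be the number of edges.
Let $E_{r+1}$ be the number of sets of $r+1$ sample points that contain an edge and lie in its span.
By \eqref{eq:circuits}, we have $\E E_r\leq N(C\varepsilon Q)^{r-1}\log R$.
By Lemmas~\ref{lem:lattice}~(ii) and~\ref{lem:planes}~(i), the normals with $\|w\|\leq\sqrt R$ contribute at most
\[
\frac{(2N)^{r+1}}{(r+1)!}\,C^rU^{-r}\leq N(C\varepsilon Q)^r
\]
to $\E E_{r+1}$.
By Lemmas~\ref{lem:planes}~(ii) and~\ref{lem:degrees}, the others contribute at most $NQ^{4r}\cdot NQ/R^{3/2}\leq N$.
So by Markov's inequality there is a sample with at most $N/2$ bad configurations and
\[
E_r\leq N(C\varepsilon Q)^{r-1}\log R,\qquad E_{r+1}\leq N(C\varepsilon Q)^r.
\]

Delete one point from each bad configuration, and let $X$ be the set of remaining points.
Let $\cH$ consist of the intersections of $X$ with linear hyperplanes that contain at least $r$ points of $X$.
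As there is no (B1), any $r$ points in a member of $\cH$ form an edge that spans the hyperplane.
Hence $e_r\leq E_r$ and $e_{r+1}\leq E_{r+1}$.
The family $\cH$ is linear because there is no (B2) or (B4).
It is then triangle-free because there is no (B2), (B3) or (B5).

We apply Lemma~\ref{lem:process} with $p=1/Q$, for which $\log(1/(4p))\geq(\log R)/(2r^4)$.
If $\varepsilon$ is small, we obtain a set $Z\subseteq X$ with
\[
|Z|\geq\frac NQ\Big(\frac12-r^4(C\varepsilon)^{r-1}-(C\varepsilon)^r\Big)\geq\frac{\varepsilon rU}5.
\]
No $r$ points of $Z$ lie in a linear hyperplane, as required.
\end{proof}

\subsection{Proofs of the lower bounds}\label{sect:final}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For each fixed $r$, the claim follows from Proposition~\ref{prop:fixed} and $\g'(\Delta,r)\geq r+1$.
So we may assume that $r$ is large.
If $\Delta\geq r^{4r}$, we apply Proposition~\ref{prop:large} with $R=\Delta^{1/r}$.
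Otherwise $\Delta^{1/(r-1)}\leq C\Delta^{1/r}$.
We may assume $C_1\geq1$, and put $K=\Delta^{1/r}/C_1\leq r^4$.
If $K$ is large, then Proposition~\ref{prop:small} applies.
If not, then $\Delta^{1/(r-1)}$ is bounded by an absolute constant, and $\g'(\Delta,r)\geq r+1$ suffices.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:excess}]
Let $x$ and $y$ be as in \eqref{eq:xy}, and let $k=\lfloor\delta x\rfloor$ for a small absolute constant $\delta>0$.
Since $\g'(\Delta,r)\geq r+1$, it suffices to show that $\g'(\Delta,r)\geq r+k$ when $k\geq2$.
In that case $\delta r/y^2\leq k\leq r$, and Theorem~\ref{thm:main} gives
\[
\g'(\Delta,k)\geq ck\Delta^{1/k}\geq c\,\delta\,r\,y^{1/\delta-2}\geq c\,\delta\,2^{1/\delta-2}\,r\geq2r\geq r+k.
\]
Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\end{document}
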